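\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Look}{\mathsf{Look}}
\newcommand{\OW}{\mathsf{OW}}
\newcommand{\Leaky}{\mathsf{Leaky}}
\newcommand{\Shift}{\mathsf{Shift}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}

\title{Non-Malleable Codes for Formulas and Branching Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct explicit, unconditional non-malleable codes against tampering in which every output bit is computed by its own De~Morgan formula of size $n^{3-\epsilon}$, or by its own branching program or full-basis formula of size $n^{2-\epsilon}$. A $k$-bit message is encoded in $n=k^{O(1/\epsilon)}$ bits, and the error is $2^{-k}$. In particular, the codes are secure against all fan-in two AND/OR/NOT circuits of depth $(3-\epsilon)\log n$. The previous explicit codes for these models, due to Ball, Dachman-Soled, Kulkarni and Malkin (Eurocrypt 2016), required sublinear size, or depth below $\log n$. Our exponents match the lower bounds of H{\aa}stad and Ne\v{c}iporuk, and a larger exponent would give a new lower bound for $\mathsf{P}$.

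The proof passes through a tampering class defined by communication: each output bit, separately, has a one-way protocol of cost $n^{1-\epsilon}$. We handle this class with pointer-chasing functions that have different message schedules, combined through a minimal linear code. Pseudorandom restrictions then reduce formulas and branching programs to it.
\end{abstract}

\section{Introduction}

A non-malleable code~\cite{DPW18} protects a message on a channel that is too strong for error correction or detection. The sender computes a randomized encoding $c\gets\Enc(\mu)$, the channel applies a function $f$ from some class, and the receiver computes $\Dec(f(c))$. The receiver should obtain either $\mu$ itself or a value drawn without reference to $\mu$, and the choice between these outcomes should not depend on $\mu$ either. We write $k$ for the length of $\mu$ and $n$ for the length of $c$.

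Every such code contains a lower bound, since a channel that can decode can also exchange two messages. Ball, Dachman-Soled, Guo, Malkin and Tan~\cite{BDGMT18} set out the converse as a goal: in each model of computation, find codes that tolerate as much as the known lower bounds allow. They pursued it for unbounded fan-in circuits of small depth, and named formulas and branching programs as further targets. These are the nonuniform models of $\mathsf{NC}^1$ and of logarithmic space. The best lower bounds for functions in $\mathsf{P}$ are $n^{3-o(1)}$ for De~Morgan formulas~\cite{And87,Has98,Tal14}, $n^{2-o(1)}$ for full-basis formulas and branching programs~\cite{Nec66}, and $n^{3/2-o(1)}$ for nondeterministic and parity branching programs (see~\cite{BGMS16}).

\paragraph{Prior work on complexity-theoretic tampering classes.}
Efficient unconditional codes are known when each output bit depends on $n^{1-\epsilon}$ input bits~\cite{BDKM16}, is affine~\cite{CL17}, is computed by a small-depth circuit~\cite{BDGMT18,BGW19}, or is computed by a decision tree of depth $n^{1/4-o(1)}$~\cite{BGW19}. The first of these results covers formulas and branching programs of size $n^{1-\epsilon}$, and fan-in two circuits of depth $(1-\epsilon)\log n$, because such devices cannot read their whole input. To our knowledge, no explicit unconditional code was known against formulas or branching programs of linear size per output bit.

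\subsection{This work: Codes that match the formula and branching program lower bounds}

We close the gap in the exponent for all of these models, with a single code.

\begin{theorem}[Codes for formulas and branching programs; informal version]\label{thm:main}
For every $\epsilon\in(0,1)$ there is an explicit and efficient non-malleable code, of length $n=k^{O(1/\epsilon)}$ and error $2^{-k}$, against all functions in which each output bit is computed by one of the following:
\begin{enumerate}
\item a De~Morgan formula of size $n^{3-\epsilon}$;
\item a full-basis formula or a branching program of size $n^{2-\epsilon}$;
\item a nondeterministic or parity branching program of size $n^{3/2-\epsilon}$.
\end{enumerate}
\end{theorem}

The size bounds apply to each output bit separately, and there is no restriction on depth, width, or the order and number of reads. A fan-in two circuit of depth $d$ unfolds into formulas with $2^d$ leaves. Hence the code is secure against depth $(3-\epsilon)\log n$ over AND, OR and NOT, and against depth $(2-\epsilon)\log n$ over the full binary basis. The formal statement is Theorem~\ref{thm:formal}; it allows $\epsilon=o(1)$ when $k=n^{o(1)}$.

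The main step is a code for a class that is defined without reference to any circuit model.

\begin{theorem}[Codes for one-way communication; informal version]\label{thm:ow}
Give the last $m=(k\log n)^{O(1)}$ bits of the codeword to Bob and the rest to Alice. There is an explicit non-malleable code with error $2^{-k}$ against all functions in which Bob can compute any one output bit from his input and a message of $n/(k\log n)^{O(1)}$ bits from Alice. The message may be different for different output bits.
\end{theorem}

A message of $n$ bits would allow arbitrary tampering, so the bound is optimal up to the denominator. The class contains affine functions and local functions. More generally, each output bit may be an arbitrary function of $n/(k\log n)^{O(1)}$ parities, symmetric functions and halfspaces. (For a halfspace, Alice says where her partial sum falls among Bob's $2^m$ possible thresholds.)

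\begin{remark}[On the limits of the result]
Fix two messages $\mu_0,\mu_1$ with encodings $c_0,c_1$. Let $f(c)=c_1$ if $\Dec(c)=\mu_0$, and $f(c)=c_0$ otherwise. This attack forces error at least $1/2$, and each of its output bits is a constant, the predicate $[\Dec(c)=\mu_0]$, or its negation. So raising any of the exponents $3$, $2$, $3/2$ in Theorem~\ref{thm:main} would raise the exponent of the corresponding lower bound for $\mathsf{P}$.
\end{remark}

\begin{remark}[On the rate]
Our codeword length is a polynomial whose degree we have not optimized. We do not obtain the near-linear length that~\cite{BDGMT18} achieve for $\mathsf{AC}^0$, a class incomparable with ours. Our size bound for De~Morgan formulas has the form $n^{3-o(1)}/k^{O(1)}$. For comparison, correlation $2^{-k}$ with an explicit function is known for size $n^{3-o(1)}/k^2$~\cite{KRT13,Tal14}.
\end{remark}

\subsection{Our Techniques}

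The strategy of~\cite{BDGMT18} is to hide a short codeword at pseudorandom positions among random bits, so that the tampering becomes local in that codeword. Parity rules this out in our range. It has De~Morgan formulas of size $O(n^2)$ and branching programs of size $O(n)$, and it depends on every variable that a restriction leaves alive. Ne\v{c}iporuk and Andreev get past parity in another way. They put a large table in the input, and show that the restricted device has a description too short to contain the table. We turn that argument into a tampering class.

\paragraph{Formulas and Branching Programs to Leaky One-Way Protocols.}
Our codeword has a long part $X$, stored in the clear, and a short part $W$, hidden at pseudorandom positions. Give $X$ to Alice and $W$ to Bob. Once everything but $W$ is fixed, each of the $n$ devices shrinks to one with a description of $s=n^{1-\Omega(\epsilon)}$ bits. Alice can therefore let Bob compute any one output bit by sending $s$ bits. To make this true of all outputs at once, except with exponentially small probability, we allow a few bits to leak to both parties.

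\paragraph{Leaky One-Way Protocols to Shifts.}
The $n$ messages together may reveal all of $X$, so our decoder reads only a few bits of $X$, at adaptively computed addresses. Decoding a tampered word is then a protocol with the round structure of the decoder. Alice's messages grow by a factor $s$, but Bob's addresses keep their length.

We use pointer-chasing functions $h_1,\dots,h_t$. Each has $t$ rounds, and $h_i$ uses a very long address in round $i$ and in no other. If all the functions other than $h_i$ are run on the tampered word, then Bob's message in round $i$ is short. The resulting protocol falls one step behind $h_i$ in that round and never catches up. Hence $h_i(c)$ cannot be predicted from the values $h_{i'}(f(c))$ with $i'\ne i$.

This does not control the joint distribution of all $t$ tampered values. To get around that, we decode to a masked linear combination $z$ of the $h_i$, with coefficients from a minimal linear code. For any two distinct nonzero characters, some $h_i$ occurs in the first and not in the second. Thus a character of the tampered value $z'$ can correlate only with the same character of $z$. Since probabilities are nonnegative, it follows that $z'$ is a mixture of constants and shifts of $z$. Shifts are easy to detect.

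\begin{remark}[Relation to earlier techniques]
Leaky classes and recursive restrictions with encoded seeds are from~\cite{BDGMT18}. Iterated limited-independence restrictions of formulas are from~\cite{IMZ12}, with a low-error version in~\cite{HHTT21}. Our greedy choice of leaked bits follows the multi-switching lemma~\cite{Has14}, and Lemma~\ref{lem:degree} adapts an argument of Tal~\cite{Tal14}. Extraction by XORing table cells comes from the bounded-storage model~\cite{DM04}.

The analysis of a chain is an instance of alternating extraction~\cite{DP07}, and is related to round lower bounds for pointer chasing~\cite{NW93}. Separating executions by their schedules goes back to~\cite{DDN00,PR05} and underlies correlation breakers~\cite{Coh15,CGL16}. Minimal codewords were studied by Massey~\cite{Mas93}. Coset coding was used against a subfamily of bit-wise tampering in~\cite{CCFP11}, and a reduction to affine tampering is the first step of~\cite{ADL14}. As far as we know, the one-way class, the decoder for it, and the use of minimal codes to reduce non-malleability to predicting single bits are new.
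\end{remark}

\subsection{Related Work}

Split-state codes now achieve constant rate and exponentially small error~\cite{Li23}. They have been extended to parties that exchange a bounded \emph{total} number of bits~\cite{CL20}; in Theorem~\ref{thm:ow} the total exceeds the length of the codeword. Unconditional codes are also known for polynomials over large fields~\cite{BCLMT20} and for streaming tampering in small space~\cite{BDKM18}.

\paragraph{Conditional results.}
Circuits of any fixed polynomial size can be handled by randomized constructions or with a trusted reference string~\cite{CG16,FMVW14}. They can also be handled, with inverse polynomial error, if $\mathsf{E}$ is exponentially hard for nondeterministic circuits~\cite{BDL22,BSS24}. Our codes use no assumption and no setup. The tables in our codeword are subject to tampering like everything else.

\section{Preliminaries}

\subsection{Basic Notation}

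Logarithms are to base two, and all implicit constants are absolute. Put
\[
\Lambda=\lceil\log n\rceil,\qquad \Gamma=k\cdot 2^{(\log n)^{3/4}}.
\]
A quantity is \emph{small} if it is at most $\Gamma^{O(1)}$. For $\alpha,z\in\F_2^K$ let $\chi_\alpha(z)=(-1)^{\langle\alpha,z\rangle}$. The degree of a Boolean function is its degree over the reals.

For a random string $\xi$ and a random variable $Z$, let $\dist(\xi\mid Z)$ be the statistical distance between $(\xi,Z)$ and $(\xi^*,Z)$, where $\xi^*$ is uniform and independent of $Z$. Replacing $Z$ by a function of $Z$ cannot increase this quantity. All protocols are deterministic and have messages of fixed lengths. Independent inputs remain independent when conditioned on a transcript.

\subsection{Non-malleable Reductions and Codes}

\begin{definition}[\cite{DPW18,ADKO15}]
Let $\Enc$ be randomized and $\Dec$ deterministic, with $\Dec(\Enc(\mu))=\mu$ always. The pair \emph{reduces} a class $\cF$ to a class $\mathcal{G}$ with error $\epsilon$ if, for every $f\in\cF$, there is a random function $G$ supported on $\mathcal{G}$ such that $\Dec(f(\Enc(\mu)))$ is $\epsilon$-close to $G(\mu)$ for every $\mu$. The pair is a \emph{non-malleable code} against $\cF$ if $\mathcal{G}$ consists of the identity and the constant functions. In a code, the decoder and the constants may take the value $\bot$.
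\end{definition}

Reductions compose, and their errors add. Let $\Shift_K$ consist of the maps $z\mapsto z+\Delta$ and $z\mapsto\Delta$ on $\F_2^K$, for all $\Delta\in\F_2^K$.

\begin{lemma}[\cite{CDFPW08}]\label{lem:amd}
For $K=3(k+2)$ there is an explicit non-malleable code from $k$ bits to $K$ bits against $\Shift_K$, with error $2^{-k-1}$.
\end{lemma}

\begin{proof}
Pad $\mu$ to an element of $\F_{2^{k+2}}$ and encode it as $(\mu,\rho,\rho^3+\mu\rho)$ with $\rho$ uniform. The decoder checks this relation and outputs the first $k$ bits, or $\bot$ if the check fails. A nonzero shift passes only if $\rho$ is a root of a nonzero polynomial of degree at most two. So simulate a nonzero shift by $\bot$, the zero shift by the identity, and a constant by its decoding.
\end{proof}

\subsection{Tampering Function Families}

\subsubsection{Formulas and Branching Programs}

A \emph{De~Morgan formula} is a binary tree of AND and OR gates with literals or constants at the leaves. A \emph{full-basis formula} may use any binary gates. The size of a formula is its number of leaves.

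A \emph{branching program} is a directed acyclic graph with a start node and an accepting sink. Non-sink nodes are labelled by variables and edges by bits. An edge is active if its label is the value of the variable at its tail. A nondeterministic program accepts if there is an active path from the start to the accepting sink, and a parity program accepts if the number of such paths is odd. Unless so qualified, a program is deterministic: every non-sink node has exactly one outgoing edge with each label. The size of a program is its number of nodes.

Let $\cF(S_1,S_2,S_3)$ be the class of $f\colon\zo^n\to\zo^n$ in which every output bit $f_j$ has one of three types. Type~1 is a De~Morgan formula of size at most $S_1$. Type~2 is a full-basis formula or a branching program of size at most $S_2$. Type~3 is a nondeterministic or parity program of size at most $S_3$.

\subsubsection{One-Way Protocols and Leaky Families}

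\begin{definition}
Let Alice hold $X\in\zo^N$ and Bob hold $W\in\zo^m$. A Boolean function of $(X,W)$ is in $\OW_s$ if it is determined by $W$ and an $s$-bit function of $X$.

A map $F$ from $\zo^N\times\zo^m$ to itself is in $\Leaky^b[\OW_s]$ if it is computed by a binary decision tree of depth at most $b$ of the following kind. Each internal node queries a function in $\OW_s$. Each leaf $\nu$ is labelled by a map $F_\nu$ all of whose output bits are in $\OW_s$. On an input that reaches $\nu$, the output is $F_\nu(X,W)$.
\end{definition}

\subsection{Restrictions of De Morgan Formulas}

We use two known results about formulas, together with the fact that majority has De~Morgan formulas of polynomial size~\cite{Val84}.

\begin{theorem}[\cite{Tal14}, using \cite{Rei11}]\label{thm:tail}
There is a constant $C_0$ such that, if $g\colon\zo^n\to\{\pm1\}$ has a De~Morgan formula of size at most $\ell$, then $\sum_{|S|\ge j}\hat g(S)^2\le e\cdot\exp(-j/(C_0\sqrt\ell))$ for all $j\ge0$.
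\end{theorem}

\begin{lemma}[\cite{IMZ12,Tal14}]\label{lem:pieces}
For every $\ell\ge1$, a De~Morgan formula of size $S$ is equivalent to a read-once De~Morgan formula applied to $O(1+S/\ell)$ De~Morgan formulas of size at most $\ell$, called its \emph{pieces}.
\end{lemma}

\begin{lemma}\label{lem:degree}
\textup{(a)} Let $g$ have a De~Morgan formula of size at most $\ell$, with variables divided into groups of size $Q$. Let $\rho$ keep one uniformly random variable in each group, independently, and fix the others to uniform bits. Then $\Pr[\deg(g|_\rho)=d]\le(4C_0\sqrt\ell/Q)^d$ for all $d\ge1$.

\textup{(b)} A Boolean function of degree at most $D$ has a De~Morgan formula of size $2^{O(D)}$.
\end{lemma}

\begin{proof}
A $\zo$-valued polynomial on $\zo^n$ has integer coefficients. Hence the Fourier coefficients of a $\pm1$-valued function of degree $d\ge1$ are integer multiples of $2^{1-d}$.

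(a) Let $\theta=C_0\sqrt\ell$ and let $A$ be the set of kept variables. Integrating the tail bound of Theorem~\ref{thm:tail} gives $\sum_S\hat g(S)^2|S|^d\le e\,\theta^d d!$. The expected Fourier weight of $g|_\rho$ on level $d$ is therefore
\[
\sum_S\hat g(S)^2\Pr[|S\cap A|=d]\le\sum_S\hat g(S)^2\binom{|S|}{d}Q^{-d}\le e(\theta/Q)^d .
\]
When $g|_\rho$ has degree exactly $d$, this weight is at least $4^{1-d}$. Apply Markov's inequality.

(b) Nonzero coefficients are at least $2^{-D}$ in absolute value, so $\sum_S|\hat g(S)|\le2^D$ by Parseval's identity. Thus $2^Dg$ is a sum of at most $4^D$ signed parities, each on at most $D$ variables, and $g$ is their majority.
\end{proof}

\subsection{Table Lookups}

A \emph{table} $H$ has $r$ columns and $L$ rows, where $16\le L\le2^\Lambda$ is a power of two. Its cells are strings of a common length. An \emph{address} $a\in\zo^{r\Lambda}$ is read as $r$ integers, which modulo $L$ select one cell in each column. Let $\Look(H,a)$ be the XOR of the selected cells.

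\begin{lemma}\label{lem:ext}
Let $H$ be a uniform table, and let $Z$ be jointly distributed with $H$ and take at most $2^{L/16}$ values. Then the average of $\dist(\Look(H,a)\mid Z)$ over all addresses $a$ is at most $2^{1-r}$.
\end{lemma}

\begin{proof}
For each $z$ and $a$, take an event that attains the distance from uniform of $\Look(H,a)$ given $Z=z$. Let $\phi_{z,a}$ be its indicator minus its uniform measure. Then $|\phi_{z,a}|\le1$, and $\phi_{z,a}$ has mean zero on a uniform string. Put $\Phi_z(H)=\Ex_a\,\phi_{z,a}(\Look(H,a))$. We must bound $\Ex\,\Phi_Z(H)$.

Let $p=L/8$, an even integer. Expand $\Ex_H\Phi_z(H)^p$ as an average over $p$ independent addresses. A term vanishes if some cell is selected by exactly one of the addresses. In any other term, at most $p/2$ cells are selected in every column. For one column this has probability at most
\[
\binom{L}{p/2}\Big(\frac{p}{2L}\Big)^p\le\Big(\frac{ep}{2L}\Big)^{p/2}\le2^{-p}.
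\]
The columns are independent, so $\Ex_H\Phi_z(H)^p\le2^{-pr}$. Hence
\[
\Ex\,\Phi_Z(H)\le\Big(\sum_z\Ex_H\Phi_z(H)^p\Big)^{1/p}\le\sqrt2\cdot2^{-r}.\qedhere
\]
\end{proof}

The next lemma says that a lookup stays hidden until its address has been sent, even if a short message about the address is sent and answered first.

\begin{lemma}\label{lem:step}
Two parties have independent inputs. The input of the \emph{owner} includes a uniform table $H$ with $r$ columns and $L$ rows. The input of the other party is $I$. Let $Z$ be the transcript of a protocol, and let $a$ be an address determined by $(Z,I)$. Suppose the other party then sends a message $U$ of $q\ge0$ bits, and the owner sends a possibly empty reply $M$. If the owner sends at most $L/16$ bits in $Z$ and $M$ together, then
\[
\dist(\Look(H,a)\mid Z,U,M,I)\le\dist(a\mid Z)+2^{q+1-r}.
\]
\end{lemma}

\begin{proof}
Let $M_u$ be the reply that the owner would give to $u\in\zo^q$. For a fixed address $a'$, let $d(z,u,a')$ be the value of $\dist(\Look(H,a')\mid M_u)$ in the distribution conditioned on $Z=z$. The inputs are independent given $Z$, so the left side equals $\Ex\,d(Z,U,a)$. This is at most the expectation of $\min\{1,\sum_u d(Z,u,a)\}$. Replacing $a$ by an independent uniform address changes that expectation by at most $\dist(a\mid Z)$. What remains is at most
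\[
\sum_u\Ex_{a'}\dist(\Look(H,a')\mid Z,M_u)\le\sum_u\Ex_{a'}\dist(\Look(H,a')\mid Z,M_u,I).
\]
For each fixed $I$, the table is uniform and $(Z,M_u)$ takes at most $2^{L/16}$ values. By Lemma~\ref{lem:ext}, each of the $2^q$ terms is at most $2^{1-r}$.
\end{proof}

\section{Non-Malleable Codes for Formulas and Branching Programs}

Throughout this section $K=3(k+2)$.

\subsection{Reducing Formulas and Branching Programs to Leaky One-Way Protocols}\label{sec:outer}

Set
\[
\lambda=3K+3,\quad Q=2^{\lceil\Lambda^{3/4}\rceil},\quad \sigma=\lambda\Lambda Q^2,\quad u=\sigma\Lambda(\sigma+1),\quad b=2\sigma+\Lambda u.
\]
These quantities are small, and they depend only on $k$ and $n$. Figure~\ref{fig:outer} splits a word $c\in\zo^n$ into an inner word $\pi(c)=(X,W)$ and a remainder $Y$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
Let $N\le n/2$ and $(m+u)Q\le n/2$. Let $R\ge1$ be the largest integer with $(m+u)Q^R\le n/2$. Put $n_R=m$ and $n_{i-1}=u+Qn_i$, so that $n_0\le n/2$.

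\smallskip
Write $c=(X,c^{(0)},\text{padding})$ with $|X|=N$ and $|c^{(0)}|=n_0$. For $i=1,\dots,R$:
\begin{enumerate}
\item Split $c^{(i-1)}$ into a \emph{key} of $u$ bits followed by $n_i$ \emph{groups} of $Q$ bits.
\item Split the key into $\sigma\Lambda$ blocks of $\sigma+1$ bits. The parities of the blocks form the \emph{seed}, which is read as a polynomial of degree less than $\sigma$ over $\F_{2^\Lambda}$.
\item Name the groups by distinct field elements. In each group, \emph{select} the position given by the first $\log Q$ bits of the value of the seed at that element.
\item Let $c^{(i)}\in\zo^{n_i}$ consist of the selected bits.
\end{enumerate}
Put $W=c^{(R)}$ and $\pi(c)=(X,W)$. Let $Y$ list the padding and the keys and unselected bits of all stages.
\end{minipage}}
\caption{The outer layer.}\label{fig:outer}
\end{figure}

The map $c\mapsto(X,W,Y)$ is a bijection, and it is efficient in both directions: to invert it, rebuild $c^{(R-1)},\dots,c^{(0)}$ in turn. The string $Y$ determines where the bits of $W$ lie in $c$. With $P=Q^R$, we have
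\begin{equation}\label{eq:P}
R\le\Lambda^{1/4},\qquad P>\frac{n}{2Q(m+u)}.
\end{equation}
Any $\sigma$ bits of a uniform key are independent of its seed. So when $c^{(i-1)}$ is uniform:
\begin{itemize}
\item[$(\ast)$] any $\sigma$ key bits, the selected positions of any $\sigma$ groups, and the contents of all groups are uniform and mutually independent.
\end{itemize}

\begin{lemma}\label{lem:outer}
Let $n$ be sufficiently large, let $N,m$ be as in Figure~\ref{fig:outer}, and let $S_1,S_2,S_3\le n^3$. There is
\[
s=(m\Gamma)^{O(1)}\cdot\big(1+S_1/n^2+S_2/n+(S_3/n)^2\big)
\]
with the following property. For every $f\in\cF(S_1,S_2,S_3)$ there are maps $F_y\in\Leaky^b[\OW_s]$, one for each value $y$ of $Y$, such that for uniform $c$,
\[
\Pr[\pi(f(c))\ne F_Y(X,W)]\le n^{1-\lambda}.
\]
\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:outer}}

Put $T=2^{\lceil\sqrt\Lambda\rceil}$, $D=8\lceil\sqrt\Lambda\rceil$ and $\ell=(Q/T)^2$. Then $T^D\ge n^8$, and both $R\lambda\ell$ and $\lambda D$ are at most $\sigma$. We treat outputs of type~1 first.

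\begin{claim}\label{cl:demorgan}
There is a deterministic procedure that adaptively reads bits of $c$, including at most $\sigma$ bits of $W$, and fails with probability at most $Rn^{-\lambda}$. If it does not fail, then for every output $f_j$ of type~1 it produces a De~Morgan formula of size $(m\Gamma)^{O(1)}(1+S_1/n^2)$ whose value at $W$ is $f_j(c)$.
\end{claim}

\begin{proof}
The procedure first reads $X$ and the padding, and then runs $R$ stages. After stage $i$ it has read all bits outside $c^{(i)}$, and the bits of $c^{(i)}$ in a set $V_i$ of size at most $i\lambda\ell$. Given what it has read, the other bits are uniform. For each output of type~1 it holds a formula of size at most $S^{(i)}\le n^3$ in the unread bits. Initially $V_0=\emptyset$ and $S^{(0)}=S_1$. Stage $i$ is as follows.
\begin{enumerate}
\item Cut the current formulas into pieces of size at most $\ell$ by Lemma~\ref{lem:pieces}. There are at most $n^5$ pieces in all.
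\item Read the key and all unselected bits of $c^{(i-1)}$. Let $V$ be the set of groups that meet $V_{i-1}$, and read their selected bits.
\item While some piece has degree at least $D$ after the bits read so far are substituted, take the first such piece. Add to $V$ every group containing one of its variables, and read the selected bits of these groups. Fail as soon as $\lambda$ pieces have been taken.
\item Put $V_i=V$. Replace each restricted piece by the formula from Lemma~\ref{lem:degree}(b).
\end{enumerate}
At all times $|V|\le i\lambda\ell\le\sigma$. A bit of $W$ is selected at every stage, so every bit of $W$ that has been read is the selected bit of a group in $V$. Thus at most $\sigma$ bits of $W$ are read.

\smallskip\noindent\emph{Failure probability.}
Condition on the state at the start of stage $i$, and fix a sequence of pieces $G_1,\dots,G_\lambda$. Let $V^a$ consist of the groups that meet $V_{i-1}$ or contain a variable of one of $G_1,\dots,G_a$. Let $E_a$ be the event that $G_a$ has degree at least $D$ after substituting the key, the unselected bits, and the selected bits of the groups in $V^{a-1}$. If step~3 takes exactly this sequence, then $E_1,\dots,E_\lambda$ all occur.

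These events involve at most $\sigma$ groups and at most $\sigma$ key bits, counting those in $V_{i-1}$. By $(\ast)$, the relevant selections and unread bits are uniform and independent. Expose the key bits that occur in the sequence, and the selections and contents of the groups in $V^{a-1}$. This determines $E_1,\dots,E_{a-1}$. It also turns $G_a$ into a formula of size at most $\ell$ on groups about which nothing has been exposed. By Lemma~\ref{lem:degree}(a), the conditional probability of $E_a$ is at most
\[
\sum_{d\ge D}(4C_0/T)^d\le n^{-6}.
\]
A union bound over sequences shows that the stage fails with probability at most $(n^5\cdot n^{-6})^\lambda=n^{-\lambda}$.

\smallskip\noindent\emph{Size.}
After step~4 each formula has size at most $2^{O(D)}(1+S^{(i-1)}/\ell)$. So we may take $S^{(i)}=\kappa+(\kappa/Q^2)S^{(i-1)}$ for some $\kappa=2^{O(\sqrt\Lambda)}\le Q^2/2$. This keeps $S^{(i)}\le n^3$, and it gives
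\[
S^{(R)}\le2\kappa+\kappa^RS_1/P^2 .
\]
By \eqref{eq:P}, $\kappa^R=2^{O(\Lambda^{3/4})}$ is small and $1/P\le(m\Gamma)^{O(1)}/n$. The size bound follows.
\end{proof}

\begin{claim}\label{cl:nec}
Except with probability $n^{-\lambda}$ over $Y$, there is a set $V^*$ of at most $\sigma$ coordinates of $W$, determined by $Y$, with the following property. After $Y$ and the bits in $V^*$ are fixed, every output of type 2 or 3 is in $\OW_s$ as a function of $(X,W)$.
\end{claim}

\begin{proof}
Consider any $d\le\sigma$ positions of $c$. Given the earlier seeds, $c^{(i-1)}$ is uniform. If the $d$ positions have all reached $c^{(i-1)}$, then by $(\ast)$ they are all selected at stage $i$ with probability at most $Q^{-d}$. So they all hold bits of $W$ with probability at most $P^{-d}$.

For an output of type 2 or 3, let $S$ be its size bound $S_2$ or $S_3$. Call a variable \emph{heavy} for this output if it labels more than $ST/P$ leaves or nodes of its device. Each output has at most $P/T$ heavy variables. Start with $V^*=\emptyset$. While some output has at least $D$ heavy variables in $W$ outside $V^*$, add $D$ of them to $V^*$. If this happens $\lambda$ times, then there are $\lambda$ outputs with disjoint $D$-sets of heavy variables, all lying in $W$. That has probability at most
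\[
\big(n\cdot(P/T)^D\cdot P^{-D}\big)^\lambda\le n^{-\lambda}.
\]

Otherwise $|V^*|\le\lambda D$, and each output has fewer than $D$ heavy variables in $W$ outside $V^*$. For each assignment to them, Alice describes the resulting function of the remaining variables of $W$. Bob picks the description that matches his input and evaluates it.

The remaining variables label at most $\omega=mST/P$ leaves or nodes. As in Ne\v{c}iporuk's method, a full-basis formula simplifies to one with at most $\omega+1$ leaves. In a deterministic program, the nodes with fixed variables can be bypassed. In both cases $O((\omega+1)\Lambda)$ bits suffice. For type~3, Alice lists the labels of the remaining nodes. For the start, and for each remaining node and value of its variable, she also says which remaining nodes or sinks can be reached next through fixed nodes only. For a parity program she gives the parities of the numbers of such paths. This takes $O((\omega+1)^2\Lambda)$ bits. Since $2^D$ and $T$ are small, \eqref{eq:P} gives the stated bound on $s$.
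\end{proof}

We now define $F_y$. If $y$ is exceptional in Claim~\ref{cl:nec}, let $F_y$ be constant. Otherwise its tree has three phases.

The first $\sigma$ queries return the bits of $W$ that are read by the procedure of Claim~\ref{cl:demorgan}, in order, followed by zeros. From $X$, $y$ and the earlier answers, Alice can run the procedure up to its next read of $W$ and send Bob the index. So these queries are in $\OW_s$. The next at most $\sigma$ queries return the bits in $V^*$.

For each sequence of answers so far, and each $j\in[n]$, we now have a function $\varphi_j\in\OW_s$. For types 2 and 3 it is given by Claim~\ref{cl:nec}. For type~1, Alice finishes the procedure using the answers and sends the resulting formula, at a cost of $O(\Lambda)$ bits per leaf; she sends a constant if the procedure fails. On an input that gives these answers and on which the procedure does not fail, $\varphi_j(X,W)=f_j(c)$ for all $j$.

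The last $Ru$ queries read the $R$ keys of the word $(\varphi_1,\dots,\varphi_n)$, one key after another. The positions of each key are determined by the earlier keys, so each query is a single $\varphi_j$. At a leaf, the positions of all bits of the tampered inner word are known. Label the leaf by the corresponding functions $\varphi_j$.

The depth is at most $2\sigma+Ru\le b$. The result differs from $\pi(f(c))$ with probability at most $(R+1)n^{-\lambda}\le n^{1-\lambda}$. \qed

\subsection{NM-Reducing Leaky One-Way Protocols to Shifts}

We first show that to obtain a reduction to $\Shift_K$, it is enough to bound correlations between single bits.

\begin{lemma}\label{lem:fourier}
Let $z,z'\in\F_2^K$ be jointly distributed, with $z$ uniform. Suppose that $|\Ex[\chi_\alpha(z')\chi_\beta(z)]|\le\eta$ for all $\alpha$ and all $\beta\notin\{0,\alpha\}$. Then there is a random function $G$ supported on $\Shift_K$ such that, for every $x$, the distribution of $z'$ given $z=x$ is $2^{2K+1}\eta$-close to $G(x)$.
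\end{lemma}

\begin{proof}
By Fourier inversion,
\[
\Pr[z'=x'\mid z=x]=2^{-K}\sum_{\alpha,\beta}\Ex[\chi_\alpha(z')\chi_\beta(z)]\,\chi_\alpha(x')\chi_\beta(x).
\]
The terms with $\beta=0$ sum to a function $p(x')$. The terms with $\beta=\alpha\ne0$ sum to a function $q(x+x')$. The other terms contribute at most $\theta=2^K\eta$ in absolute value.

The pair $(x',x+x')$ takes all possible values, and probabilities are nonnegative. Hence $\min p+\min q\ge-\theta$. So the functions $p_0=p-\min p$ and $q_0=q+\min p+\theta$ are nonnegative, and
\[
\Pr[z'=x'\mid z=x]\le p_0(x')+q_0(x+x')\le\Pr[z'=x'\mid z=x]+2\theta .
\]
Summing over $x'$ shows that the total mass $\tau=\sum p_0+\sum q_0$ lies between $1$ and $1+2^{K+1}\theta$. Let $G$ be the constant $\Delta$ with probability $p_0(\Delta)/\tau$, and the shift by $\Delta$ with probability $q_0(\Delta)/\tau$. Then $G(x)$ gives every $x'$ at least $1/\tau$ times its true conditional probability. The distance is therefore at most $1-1/\tau\le2^{2K+1}\eta$.
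\end{proof}

The inner code is defined in Figure~\ref{fig:inner}, for an arbitrary leakage bound $b\ge0$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}\small
Let $g_1,\dots,g_t$ be the vectors of Hamming weight one or two in $\F_2^K$, so $t=K(K+1)/2$. Put
\[
r=b+5K,\qquad r^*=r+tr\Lambda,\qquad J=t^2rr^*\Lambda .
\]
For $i,j\in[t]$ let $r_{i,j}=r^*$ if $j=i$, and $r_{i,j}=r$ otherwise. Let $L_A$ be the largest power of two with $JL_A\le n/2$, and let $L_B$ be the least power of two with $L_B\ge32J$.
\begin{itemize}
\item $X$ consists of tables $A_{i,j}$, for $i,j\in[t]$, with $r_{i,j}$ columns, $L_A$ rows, and cells of $r\Lambda$ bits.
\item $W$ consists of a mask $v\in\F_2^K$ and tables $B_{i,j}$, for $i,j\in[t]$, with $r$ columns, $L_B$ rows, and cells of $r_{i,j}\Lambda$ bits.
\end{itemize}
\textbf{Chain $i$.} Start with $x_0=0^{r\Lambda}$. In round $j=1,\dots,t$ compute
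\[
a_j=\Look(B_{i,j},x_{j-1}),\qquad x_j=\Look(A_{i,j},a_j).
\]
Let $h_i(X,W)$ be the first bit of $x_t$.

\smallskip
$\Dec_0(X,W)$: output $v+\sum_{i=1}^th_i(X,W)\,g_i$.

\smallskip
$\Enc_0(z)$: choose all tables uniformly, and choose $v$ so that $\Dec_0(X,W)=z$.
\end{minipage}}
\caption{The inner code.}\label{fig:inner}
\end{figure}

The lengths satisfy $N\le JL_A\le n/2$ and $m\le K+JL_B$. Put
\[
\Omega=64J(b+m+2J)=(K+b+\Lambda)^{O(1)} .
\]
We assume $n\ge\Omega$, which ensures that $L_A$ and $L_B$ lie between $16$ and $2^\Lambda$. No chain uses $v$. Hence $\Dec_0$ of a uniform word is uniform, and $\Enc_0(z)$ is uniform on $\Dec_0^{-1}(z)$.

\begin{lemma}\label{lem:inner}
Let $1\le s\le n/\Omega$ and $F\in\Leaky^b[\OW_s]$. For uniform $(X,W)$, all $\alpha$, and all $\beta\notin\{0,\alpha\}$,
\[
\big|\Ex\big[\chi_\alpha(\Dec_0(F(X,W)))\,\chi_\beta(\Dec_0(X,W))\big]\big|\le2^{-3K-1}.
\]
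\end{lemma}

\subsubsection{Proof of Lemma~\ref{lem:inner}}

\paragraph{Choosing a chain.}
There is an index $i$ with
\begin{equation}\label{eq:minimal}
\langle\beta,g_i\rangle=1,\qquad\langle\alpha,g_i\rangle=0 .
\end{equation}
Indeed, if the support of $\beta$ has a coordinate outside the support of $\alpha$, take the unit vector there. Otherwise the support of $\beta$ is a nonempty proper subset of that of $\alpha$. Then take the vector with a one in the support of $\beta$ and a one in the rest of the support of $\alpha$.

Fix this $i$, and fix the tables $A_{i',j}$ of all chains $i'\ne i$ to arbitrary values. From now on $X$ denotes the remaining uniform tables. We write $A_j,B_j$ for $A_{i,j},B_{i,j}$, and $a_j,x_j$ for the values of chain $i$ on the \emph{untampered} word. Every $h_{i'}(X,W)$ with $i'\ne i$ is now a function of $W$.

\paragraph{The tampering as a protocol.}
Fix a leaf $\nu$ of the tree of $F$, and let $(X',W')=F_\nu(X,W)$. Consider the following protocol $\Pi$.
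\begin{itemize}
\item Alice sends $M_0$, which consists of her one-way messages for the queries on the path to $\nu$ and for all bits of $W'$. Bob now knows $W'$, and he knows whether the input reaches $\nu$.
\item In round $j=1,\dots,t$, Bob advances all chains $i'\ne i$ on the word $(X',W')$. He sends the list $U_j$ of the addresses at which these chains look up $X'$ in round $j$. Alice replies with $M_j$, which consists of her one-way messages for all bits of the addressed cells of $X'$. From these Bob computes the cells.
\end{itemize}
No chain other than chain $i$ has a long address in round $i$. Therefore
\begin{equation}\label{eq:short}
|U_i|\le tr\Lambda=r^*-r .
\end{equation}
By \eqref{eq:minimal}, the value $h_i(X',W')$ does not occur in $\chi_\alpha(\Dec_0(X',W'))$, while $h_i(X,W)$ does occur in $\chi_\beta(\Dec_0(X,W))$. So
\begin{equation}\label{eq:psi}
\mathbf{1}[\text{input reaches }\nu]\cdot\chi_\alpha(\Dec_0(X',W'))\,\chi_\beta(\Dec_0(X,W))=\psi\cdot(-1)^{h_i(X,W)},
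\end{equation}
where $\psi\in\{0,\pm1\}$ is a function of $W$ and the transcript of $\Pi$.

\paragraph{Adding the untampered chain.}
We extend $\Pi$ so that it also reveals the untampered chain, with a delay from round $i$ onwards.
\begin{itemize}
\item In a round $j<i$, Bob appends $a_j$ to $U_j$, and Alice appends $x_j$ to $M_j$.
\item In round $i$ nothing is appended.
\item In a round $j>i$, Bob appends $a_{j-1}$ to $U_j$, and Alice appends $x_{j-1}$ to $M_j$.
\end{itemize}
Each value is sent after the address it depends on, so this is a protocol. Let $Z_0=M_0$. Let $Z_j^-$ be its transcript up to and including Bob's message in round $j$, and let $Z_j$ also include Alice's reply.

Bob sends at most $2J\le L_B/16$ bits in total. The addressed cells of $X'$ contain at most $J$ bits, and so do the $x_j$ together. Thus Alice sends at most
\[
(b+m+2J)s\le\frac{n}{64J}\le\frac{L_A}{16}
\]
bits. Lemma~\ref{lem:step} therefore applies to every table of chain $i$ at every point of the protocol. Put $\gamma=2^{1-r}$.

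\begin{claim}\label{cl:chain}
For $j\le i$ we have $\dist(a_j\mid Z_{j-1})\le(2j-2)\gamma$. For $j\ge i$ we have $\dist(x_j\mid Z_j,W)\le(2j-1)\gamma$.
\end{claim}

\begin{proof}
We use induction on $j$. Except in round $i$, Lemma~\ref{lem:step} is applied with $U$ and $M$ empty. The address $a_1$ is uniform and independent of $M_0$, which starts the induction.

Let $j<i$. Applying the lemma to $A_j$ gives $\dist(x_j\mid Z_{j-1},W)\le(2j-1)\gamma$. Since $Z_j^-$ is a function of $(Z_{j-1},W)$, the same bound holds for $\dist(x_j\mid Z_j^-)$. The address $x_j$ is determined by $(Z_j^-,X)$. So applying the lemma to $B_{j+1}$ gives $\dist(a_{j+1}\mid Z_j^-,X)\le2j\gamma$. Since $Z_j$ is a function of $(Z_j^-,X)$, we get $\dist(a_{j+1}\mid Z_j)\le2j\gamma$.

In round $i$, apply the lemma to $A_i$ with transcript $Z_{i-1}$, message $U_i$ and reply $M_i$. This table has $r^*$ columns, so \eqref{eq:short} gives
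\[
\dist(x_i\mid Z_i,W)\le(2i-2)\gamma+2^{|U_i|+1-r^*}\le(2i-1)\gamma .
\]

Let $i\le j<t$. The transcript $Z_{j+1}^-$ is a function of $(Z_j,W)$, so $\dist(x_j\mid Z_{j+1}^-)\le(2j-1)\gamma$. It contains $a_j$, so $x_j$ is determined by $(Z_{j+1}^-,X)$. Applying the lemma to $B_{j+1}$ gives, as before, $\dist(a_{j+1}\mid Z_{j+1})\le2j\gamma$. Finally, $Z_{j+1}$ contains $x_j$, so $a_{j+1}$ is determined by $(Z_{j+1},W)$. Applying the lemma to $A_{j+1}$ gives $\dist(x_{j+1}\mid Z_{j+1},W)\le(2j+1)\gamma$.
\end{proof}

The factor $\psi$ in \eqref{eq:psi} is a function of $(Z_t,W)$, and $h_i(X,W)$ is a bit of $x_t$. By Claim~\ref{cl:chain}, the expectation of \eqref{eq:psi} is at most $4t\gamma$ in absolute value. Sum over the at most $2^b$ leaves, and average over the tables that we fixed. The total is at most
\[
2^b\cdot8t\cdot2^{-r}=8t\cdot2^{-5K}\le2^{-3K-1}.\tag*{\qed}
\]

\subsection{Putting It All Together}

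\begin{theorem}\label{thm:formal}
There is a constant $C$ such that the following holds for all $k\ge1$ and $n\ge4$.
\begin{enumerate}
\item Let $\Gamma=k\cdot2^{(\log n)^{3/4}}$ and suppose $n\ge\Gamma^C$. There is a non-malleable code from $k$ bits to $n$ bits, with error $2^{-k}$, against
\[
\cF\big(n^3/\Gamma^C,\ n^2/\Gamma^C,\ n^{3/2}/\Gamma^C\big).
\]
\item Suppose $n\ge(k\log n)^C$. For some $m\le(k\log n)^C$, there is a non-malleable code from $k$ bits to $n$ bits, with error $2^{-k}$, against all functions whose output bits are in $\OW_s$. Here $s=\lfloor n/(k\log n)^C\rfloor$, and Bob holds the last $m$ bits.
\end{enumerate}
In both cases encoding and decoding are uniform algorithms that run in time polynomial in $n$.
\end{theorem}

\begin{proof}
For the first part, take the small value $b$ from Section~\ref{sec:outer}, and use it in Figure~\ref{fig:inner}. This fixes $N$, $m$ and $\Omega$, and the last two are small. If $C$ is large enough, then $n\ge\Gamma^C$ implies that $n$ is large, that $n\ge\Omega$, and that $(m+u)Q\le n/2$. So both layers are defined. The value of $s$ in Lemma~\ref{lem:outer} is at most $\Gamma^{O(1)}\cdot n/\Gamma^C$, with an implicit constant independent of $C$. For large $C$ this is at most $n/\Omega$.

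To encode $\mu$, first encode it as $z\in\F_2^K$ by Lemma~\ref{lem:amd}. Then draw $(X,W)\gets\Enc_0(z)$ and a uniform $Y$, and output the corresponding word $c$. To decode, apply $\pi$, then $\Dec_0$, then the decoder of Lemma~\ref{lem:amd}. Correctness and efficiency are immediate.

Fix $f$ in the class. For uniform $c$, put $z=\Dec_0(\pi(c))$ and $z'=\Dec_0(\pi(f(c)))$. Then $z$ is uniform, and conditioned on $z$ the word $c$ is distributed as our encoding of $z$. Apply Lemma~\ref{lem:outer}, and then Lemma~\ref{lem:inner} to each $F_y$, noting that $(X,W)$ is uniform given $Y$. For $\beta\notin\{0,\alpha\}$ we obtain
\[
|\Ex[\chi_\alpha(z')\chi_\beta(z)]|\le2n^{1-\lambda}+2^{-3K-1}\le2^{-3K}.
\]
By Lemma~\ref{lem:fourier}, the two layers together reduce the class to $\Shift_K$ with error $2^{1-K}\le2^{-k-1}$. Composing with Lemma~\ref{lem:amd} gives total error at most $2^{-k}$.

For the second part, take $b=0$, so that $m\le\Omega=(k\log n)^{O(1)}$. Omit the outer layer, and let the codeword be $X$, then uniform padding, then $W$. For each value of the padding, the induced tampering of $(X,W)$ is in $\Leaky^0[\OW_s]$. Lemmas~\ref{lem:inner}, \ref{lem:fourier} and~\ref{lem:amd} apply as before.
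\end{proof}

Theorem~\ref{thm:ow} is the second part. For Theorem~\ref{thm:main}, let $n$ be the least integer that is at least $k^{2C/\epsilon}$ and at least a suitable constant depending on $\epsilon$. Then $\Gamma^C\le n^\epsilon$, and the first part applies.

\end{document}
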